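\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal adaptivity for monotone problems with $p$-growth]
{Optimal adaptive finite elements for obstacle problems and non-variational equations with $p$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
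We prove that the Galerkin solutions $u_0,\dots,u_N$ of a monotone variational inequality with $p$-growth, $1<p<\infty$, on arbitrary nested convex sets satisfy
\[
\sum_{k<N}e(u_k,u_{k+1})\le CN^{1-\varepsilon}e(u_0,u_N),
\]
where $e$ is the natural error of the problem and $\varepsilon>0$ depends only on the structure constants. The operator need not have a potential, and Orlicz growth is allowed. We then prove that adaptive piecewise affine finite elements converge linearly and with optimal rates, in every dimension, for non-variational equations of this type and for their obstacle problems with an affine obstacle. This includes the obstacle problem for the $p$-Laplacian.
\end{abstract}
\maketitle

\section{Introduction}

A basic question about adaptive finite element methods is whether they reduce the error as fast as the best sequence of meshes does. We study this question for the equation $-\dv A(\nabla u)=f$ and for its obstacle problem, when $A$ grows and degenerates like the flux of the $p$-Laplacian but need not be a gradient.

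\subsection*{Background and motivation}

For symmetric linear problems, optimal rates were established in \cite{St07,CKNS}, and the argument was put in axiomatic form in \cite{CFPP}. It requires a bound for the sum of the squared increments between consecutive discrete solutions, called quasi-orthogonality. For a minimization problem, this bound comes from telescoping the energy. In this way Diening and Kreuzer \cite{DK} obtained linear convergence for the $p$-Laplace equation, and Belenki, Diening and Kreuzer \cite{BDK} obtained optimal rates.

Without an energy, nothing telescopes. Feischl \cite{F} showed that the weaker estimate
\begin{equation}\label{eqFeischl}
\sum_{k=\ell}^{\ell+N-1}\|u_{k+1}-u_k\|^2\le CN^{1-\varepsilon}\|u-u_\ell\|^2
\end{equation}
suffices, and that it holds for inf-sup stable linear problems in Hilbert spaces. Gantumur gave a geometric proof \cite{G1} and a Banach space version, which he applied to the Poisson equation in $W^{1,p}$ \cite{G2}. Feischl and Niederkofler \cite{FN} extended \eqref{eqFeischl} to strongly monotone nonlinear equations in Hilbert spaces; see \cite{Stab} for an application to fluxes without a potential. These results do not cover operators of $p$-Laplace type with $p\ne2$. Such operators are degenerate or singular, and their error is measured by the quasi-norm of Barrett and Liu \cite{BL}, which depends on the solution.

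For obstacle problems the discrete solutions also lose Galerkin orthogonality. For the Laplacian with an affine obstacle, convergence was studied in \cite{BCH,PP}, and Carstensen and Hu \cite{CH} proved optimal rates. To our knowledge, optimality has remained open both for non-variational equations with $p$-growth and for the obstacle problem of the $p$-Laplacian, $p\neq 2$.

We settle both problems for lowest-order elements, with an affine obstacle in the second case. The first step is an analogue of \eqref{eqFeischl} for variational inequalities in the quasi-norm. Nestedness gives the matrix of residuals a triangular sign pattern. Pairing this matrix with the Hilbert matrix saves a logarithm, and hence a fixed factor when the number of steps is multiplied by a large constant. The scheme of turning a triangular estimate into a fixed gain at each change of scale is used by Arnold \cite{A} for Kreiss bounded operators. The submultiplicativity that converts such a gain into a power is a classical device, see Pisier \cite{Pi}. Triangular truncation also appears, in Schatten classes, in \cite{F}.

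The second step is a localized error bound for the obstacle problem in the quasi-norm. It rests on a nonlinear interpolant which respects the obstacle and lies below the interpolated function on average on each interior element.

\subsection*{Notation and main results}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded polyhedral Lipschitz domain. Fix $1<p_-\le2\le p_+<\infty$. We call $\Phi\in C^1[0,\infty)\cap C^2(0,\infty)$ \emph{admissible} if $\Phi(0)=\Phi'(0)=0$ and
\[
0<(p_--1)\Phi'(t)\le t\Phi''(t)\le(p_+-1)\Phi'(t),\qquad t>0.
\]
Its convex conjugate is denoted by $\Phi^*$. Fix an admissible $\varphi$. For $a\ge0$ and $P\in\R^d$, define
\[
\varphi_a(t):=\int_0^t\frac{\varphi'(a+s)}{a+s}\,s\,ds,\qquad
\varphi_a^*:=(\varphi_a)^*,\qquad
V(P):=\Bigl(\frac{\varphi'(|P|)}{|P|}\Bigr)^{1/2}P,
\]
with $V(0)=0$. We assume that $A:\R^d\to\R^d$ satisfies $A(0)=0$ and, for some $\alpha,L>0$,
\begin{equation}\label{eqStructure}
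\begin{aligned}
(A(P)-A(Q))\cdot(P-Q)&\ge\alpha\,\varphi_{|P|}(|P-Q|),\\
|A(P)-A(Q)|&\le L\,\varphi'_{|P|}(|P-Q|).
\end{aligned}
\end{equation}
An example is $A(P)=(\kappa+|P|)^{p-2}(P+SP)$, with $1<p<\infty$, $\kappa\ge0$ and a sufficiently small skew-symmetric matrix $S$. For $\kappa=0$ and $S=0$ this is the $p$-Laplacian. For $S\ne0$ and $p\ne2$ there is no potential.

Let $f\in L^{\varphi^*}(\Omega)$. For $v,w,\xi\in W_0^{1,\varphi}(\Omega)$, put
\[
\sigma_v(\xi):=\int_\Omega A(\nabla v)\cdot\nabla\xi-f\xi,\qquad
B(v,w):=(\sigma_v-\sigma_w)(v-w),
\]
\[
e(v,w):=\sigma_v(v-w)=B(v,w)+\sigma_w(v-w).
\]
The \emph{solution on} a nonempty closed convex set $\KK\subset W_0^{1,\varphi}(\Omega)$ is the unique $w\in\KK$ with
\[
\sigma_w(v-w)\ge0,\qquad v\in\KK.
\]
It exists by the theory of monotone operators. For this $w$ and $v\in\KK$, both terms of $e(v,w)$ are nonnegative, and the second vanishes if $\KK$ is a subspace. The first is comparable to the squared quasi-norm error $\|V(\nabla v)-V(\nabla w)\|_2^2$.

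\begin{thm}\label{thmGap}
There exist $C,\varepsilon>0$, depending only on $d,p_\pm,\alpha,L$, with the following property. If $N\ge1$ and $u_0,\dots,u_N$ are the solutions on nonempty closed convex sets $\KK_0\subset\dots\subset\KK_N$, then
\[
\sum_{k=0}^{N-1}e(u_k,u_{k+1})\le CN^{1-\varepsilon}e(u_0,u_N).
\]
\end{thm}

For the finite element results, $u$ is the solution on one of the following sets.
\begin{itemize}
\item[(E)] \emph{The equation:} $\KK=W_0^{1,\varphi}(\Omega)$.
\item[(O)] \emph{The obstacle problem:} $\KK=\{v\in W_0^{1,\varphi}(\Omega):v\ge\chi\}$, where $\chi$ is affine and $\chi\le0$ on $\partial\Omega$.
\end{itemize}

Let $\TT_0$ be a conforming triangulation of $\Omega$ into closed simplices which satisfies the matching condition of \cite{St08}. A \emph{mesh} is a conforming refinement of $\TT_0$ by newest vertex bisection, and $\TT'\ge\TT$ means that $\TT'$ refines $\TT$. For $T\in\TT$, let $h_T:=|T|^{1/d}$ and let $\omega_T$ be the union of the elements meeting $T$. Let $X(\TT)$ be the space of continuous piecewise affine functions vanishing on $\partial\Omega$. We write $u_\TT$ for the solution on $\KK(\TT):=\KK\cap X(\TT)$.

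Set $\mathcal C_T:=(-\infty,0]$ in case (O) when $T\cap\partial\Omega=\emptyset$, and $\mathcal C_T:=\{0\}$ otherwise. With $[\,\cdot\,]$ denoting jumps across faces, define
\[
J(v,T)^2:=h_T\int_{\partial T\cap\Omega}\bigl|[V(\nabla v)]\bigr|^2,\qquad
R(v,T)^2:=\min_{c\in\mathcal C_T}\int_T\varphi^*_{|\nabla v|}(h_T|f-c|).
\]
The error estimator is
\[
\eta(\TT,\MM)^2:=\sum_{T\in\MM}\bigl(J(u_\TT,T)^2+R(u_\TT,T)^2\bigr),\qquad \eta(\TT):=\eta(\TT,\TT).
\]
In case (E) it has the form used in \cite{DK,BDK}. The data oscillation is
\begin{align*}
\osc(\TT)^2&:=\sum_{T\in\TT}\min_{c\in\R}\int_T\varphi^*_{|\nabla u|}(h_T|f-c|)&&\text{in case (E)},\\
\osc(\TT)^2&:=\sum_{T\in\TT}\min_{c\in\R}\int_{\omega_T}\varphi^*_{|\nabla u|}(h_T|f-c|)
+\sum_{T\cap\partial\Omega\ne\emptyset}\int_T\varphi^*_{|\nabla u|}(h_T|f|)&&\text{in case (O)}.
\end{align*}
We write $\lesssim$ and $\approx$ for inequalities up to constants that depend only on $d,p_\pm,\alpha,L$ and, when meshes are involved, on $\TT_0$.

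\begin{thm}\label{thmApost}
In cases \textup{(E)} and \textup{(O)}, every mesh $\TT$ satisfies
\[
e(u_\TT,u)\lesssim\eta(\TT)^2\lesssim\inf_{v\in\KK(\TT)}e(v,u)+\osc(\TT)^2.
\]
\end{thm}

The adaptive algorithm is the usual one. Fix $\theta\in(0,1]$. Given $\TT_\ell$, compute $u_{\TT_\ell}$ and choose $\MM_\ell\subset\TT_\ell$ of minimal cardinality with
\begin{equation}\label{eqMark}
\eta(\TT_\ell,\MM_\ell)^2\ge\theta\,\eta(\TT_\ell)^2.
\end{equation}
Then $\TT_{\ell+1}$ is the coarsest refinement of $\TT_\ell$ in which every element of $\MM_\ell$ is bisected. Write $\eta_\ell:=\eta(\TT_\ell)$.

\begin{thm}\label{thmAFEM}
The following assertions hold in cases \textup{(E)} and \textup{(O)}.
\begin{enumerate}[(i)]
\item For every $\theta\in(0,1]$ there exist $C>0$ and $q\in(0,1)$ such that $\eta_{\ell+n}\le Cq^n\eta_\ell$ for all $\ell,n\ge0$.
\item There exists $\theta_*>0$ such that, for all $\theta\le\theta_*$ and $s>0$,
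\[
\sup_{\ell\ge0}\,(\#\TT_\ell-\#\TT_0+1)^s\eta_\ell\le C\sup_{n\ge0}\,(n+1)^s\min_{\#\TT-\#\TT_0\le n}\eta(\TT).
\]
\end{enumerate}
The number $\theta_*$ depends only on $d,p_\pm,\alpha,L,\TT_0$. The other constants depend in addition on $\theta$ and, in \textup{(ii)}, on $s$.
\end{thm}

Suppose that some meshes with at most $n$ additional elements make $\inf_ve(v,u)+\osc^2$ of order $n^{-2s}$. Then, for $\theta\le\theta_*$, Theorems \ref{thmApost} and \ref{thmAFEM} show that the algorithm achieves $e(u_{\TT_\ell},u)=O((\#\TT_\ell)^{-2s})$.

\subsection*{Organization of the paper}

Section \ref{secPrelim} recalls what we need about shifted $N$-functions and bisection meshes. Theorem \ref{thmGap} is proved in Section \ref{secGap}. Sections \ref{secUpper} and \ref{secLower} give the two halves of Theorem \ref{thmApost}, and Section \ref{secAFEM} proves Theorem \ref{thmAFEM}. Appendix \ref{appHilbert} proves the modular form of Hilbert's inequality.

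\section{Preliminaries}\label{secPrelim}

\subsection{Shifted $N$-functions}

The facts in this subsection are standard; see \cite{DE,DK} or the summary in \cite[Section 2]{DHKZ}. Every $\varphi_a$ is admissible, with the same $p_\pm$. If $\Phi$ is admissible, then $\Phi$ and $\Phi^*$ are doubling with constants depending only on $p_\pm$, and for $s,t\ge0$ and $\delta>0$,
\begin{equation}\label{eqYoung}
st\le\delta\Phi(t)+C_\delta\Phi^*(s),\qquad st\le\delta\Phi^*(s)+C_\delta\Phi(t).
\end{equation}
Moreover, $\Phi(t)\approx t\Phi'(t)\approx\Phi^*(\Phi'(t))$. Condition \eqref{eqStructure} gives
\begin{equation}\label{eqEquiv}
\begin{aligned}
(A(P)-A(Q))\cdot(P-Q)&\approx|V(P)-V(Q)|^2\\
&\approx\varphi_{|P|}(|P-Q|)\approx\varphi^*_{|P|}(|A(P)-A(Q)|).
\end{aligned}
\end{equation}
The shift can be changed by means of
\begin{equation}\label{eqShift}
\begin{aligned}
\varphi_{|P|}(t)&\le C_\delta\varphi_{|Q|}(t)+\delta|V(P)-V(Q)|^2,\\
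\varphi^*_{|P|}(t)&\le C_\delta\varphi^*_{|Q|}(t)+\delta|V(P)-V(Q)|^2.
\end{aligned}
\end{equation}
Applying \eqref{eqYoung} pointwise with $\Phi=\varphi_{|\nabla w|}$, and then \eqref{eqEquiv}, we get
\begin{equation}\label{eqPair}
|(\sigma_v-\sigma_w)(v'-w)|\le\delta B(v,w)+C_\delta B(v',w).
\end{equation}

The next inequality is proved in Appendix \ref{appHilbert}.

\begin{prop}\label{propHilbert}
If $\Phi$ is admissible and $x_0,\dots,x_N,y_0,\dots,y_N\in\R^d$, then
\[
\Bigl|\sum_{k\ne m}\frac{x_k\cdot y_m}{k-m}\Bigr|\lesssim\sum_{k=0}^N\bigl(\Phi^*(|x_k|)+\Phi(|y_k|)\bigr).
\]
\end{prop}

\subsection{Meshes and interpolation}

The meshes are uniformly shape regular \cite{St08}. Hence elements that meet have comparable sizes, and each $\omega_T$ contains boundedly many elements. Two meshes $\TT,\TT'$ have a common refinement $\TT\oplus\TT'$, and by \cite{CKNS} and \cite{BDD,St08},
\begin{equation}\label{eqMesh}
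\#(\TT\oplus\TT')\le\#\TT+\#\TT'-\#\TT_0,\qquad
\#\TT_\ell-\#\TT_0\lesssim\sum_{k<\ell}\#\MM_k.
\end{equation}

Let $\widetilde\omega_T$ be the union of the elements meeting $\omega_T$. Since $\Omega$ is Lipschitz, the elements around any vertex are connected through faces. So any two elements of $\widetilde\omega_T$ are joined inside $\widetilde\omega_T$ by a chain of bounded length in which consecutive elements share a face. For $v\in X(\TT)$ this gives
\begin{equation}\label{eqChain}
|T|\max_{T'\subset\widetilde\omega_T}\bigl|V(\nabla v|_{T'})-V(\nabla v|_T)\bigr|^2\lesssim\sum_{T'\subset\widetilde\omega_T}J(v,T')^2.
\end{equation}

Write $\mean w_G$ for the mean of $w$ on $G$. Let $I$ be the Scott--Zhang operator \cite{SZ} of $\TT$, chosen to map $W_0^{1,1}(\Omega)$ into $X(\TT)$. It is linear, and $Iw=w$ on $T$ whenever $w$ is affine on each element of $\omega_T$. Its local stability and Poincar\'e's inequality give
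\begin{equation}\label{eqSZ1}
\mean{|w-\mean w_{\omega_T}|}_{\omega_T}+\|Iw-\mean w_{\omega_T}\|_{L^\infty(T)}\lesssim h_T\mean{|\nabla w|}_{\omega_T}.
\end{equation}
For every admissible $\Phi$ we also have, by \cite{DR},
\begin{equation}\label{eqSZ2}
\int_T\Phi\Bigl(\frac{|w-Iw|}{h_T}+|\nabla(w-Iw)|\Bigr)\lesssim\int_{\omega_T}\Phi(|\nabla w|).
\end{equation}

\section{The polynomial gap}\label{secGap}

We start with two comparison estimates, the first of which is C\'ea's lemma.

\begin{lemma}\label{lemCea}
Let $w,w',w''$ be the solutions on $\KK_0\subset\KK_1\subset\KK_2$. Then
\begin{enumerate}[(i)]
\item $e(w,w')\lesssim e(v,w')$ for every $v\in\KK_0$;
\item $e(w,w')\lesssim e(w,w'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma_w(w-v)\le0$, inequality \eqref{eqPair} gives
\begin{align*}
e(w,w')\le\sigma_w(v-w')&=(\sigma_w-\sigma_{w'})(v-w')+\sigma_{w'}(v-w')\\
&\le\tfrac12B(w,w')+CB(v,w')+\sigma_{w'}(v-w').
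\end{align*}
As $B(w,w')\le e(w,w')$, this proves (i). For (ii), we use $\sigma_{w''}(w''-w')\le0$ to get
\begin{align*}
e(w,w')&=e(w,w'')+(\sigma_w-\sigma_{w''})(w''-w')+\sigma_{w''}(w''-w')\\
&\lesssim e(w,w'')+B(w',w'').
\end{align*}
Finally, $B(w',w'')\le e(w',w'')\lesssim e(w,w'')$, by (i) for the pair $\KK_1\subset\KK_2$.
\end{proof}

Let $u_0,\dots,u_N$ be as in Theorem \ref{thmGap}. Write $\sigma_k:=\sigma_{u_k}$ and $e_{km}:=e(u_k,u_m)$. Lemma \ref{lemCea} shows that
\begin{equation}\label{eqInterval}
0\le e_{k'm'}\lesssim e_{km}\qquad\text{whenever }k\le k'\le m'\le m.
\end{equation}
We shall use the harmonic numbers $H_n:=\sum_{j=1}^n1/j$, with $H_0=0$, and the identity
\begin{equation}\label{eqHarmonic}
\sum_{k=0}^N(H_N-H_k)=N.
\end{equation}

\begin{prop}[Triangular estimate]\label{propTriangular}
We have
\[
\sum_{0\le k<m\le N}\frac{e_{km}}{m-k}\lesssim Ne_{0N}.
\]
\end{prop}

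\begin{proof}
Put $g_{km}:=\sigma_k(u_m-u_k)$. If $m<k$, then $u_m\in\KK_k$, so $g_{km}\ge0$. If $m>k$, then $g_{km}=-e_{km}$. Therefore
\[
\sum_{k<m}\frac{e_{km}}{m-k}\le\sum_{k\ne m}\frac{g_{km}}{k-m}.
\]
We split
\[
g_{km}=(\sigma_k-\sigma_N)(u_m-u_N)+\sigma_N(u_m-u_N)-e_{kN}.
\]
For the first term, apply Proposition \ref{propHilbert} at almost every point of $\Omega$ with
\[
\Phi=\varphi_{|\nabla u_N|},\qquad x_k=A(\nabla u_k)-A(\nabla u_N),\qquad y_m=\nabla(u_m-u_N).
\]
After integration, \eqref{eqEquiv} and \eqref{eqInterval} yield
\[
\Bigl|\sum_{k\ne m}\frac{(\sigma_k-\sigma_N)(u_m-u_N)}{k-m}\Bigr|\lesssim\sum_{k=0}^NB(u_k,u_N)\lesssim Ne_{0N}.
\]
Each of the other two terms depends on one index only. Both are bounded in modulus by $Ce_{0N}$, because $0\le\sigma_N(u_m-u_N)\le e_{mN}$. Their contribution is thus at most
\[
Ce_{0N}\sum_{k=0}^N\Bigl|\sum_{m\ne k}\frac1{k-m}\Bigr|=Ce_{0N}\sum_{k=0}^N|H_k-H_{N-k}|\le2CNe_{0N},
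\]
by \eqref{eqHarmonic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGap}]
By \eqref{eqInterval}, $e_{k,k+1}\lesssim e_{km}$ for $m>k$. Proposition \ref{propTriangular} therefore gives
\[
\sum_{k<N}H_{N-k}\,e_{k,k+1}\lesssim Ne_{0N}.
\]
By \eqref{eqInterval} and \eqref{eqHarmonic}, the same bound holds for $\sum_{k<N}(H_N-H_{N-k})e_{k,k+1}$. Adding the two, we obtain a constant $C_0=C_0(d,p_\pm,\alpha,L)$ such that
\[
\sum_{k<N}e_{k,k+1}\le\frac{C_0N}{H_N}\,e_{0N}.
\]
Fix an integer $M\ge2$ with $H_M\ge2C_0$. We claim that every chain of sets with $N=M^j$ satisfies
\begin{equation}\label{eqGain}
\sum_{k<M^j}e_{k,k+1}\le(M/2)^j\,e_{0,M^j}.
\end{equation}
This is trivial for $j=0$, and has just been shown for $j=1$. Given a chain with $N=M^{j+1}$, apply \eqref{eqGain} to its $M$ consecutive blocks of length $M^j$. Then apply the case $j=1$ to the chain $(\KK_{iM^j})_{0\le i\le M}$. This proves the claim by induction.

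For general $N$, choose $j$ with $N\le M^j<MN$, and lengthen the chain by repeating $\KK_N$. With $\varepsilon:=1/\log_2M$, we have $(M/2)^j=(M^j)^{1-\varepsilon}\le MN^{1-\varepsilon}$. The theorem follows with $C=M$.
\end{proof}

\begin{remark}
In this section $\varphi$ and $A$ were used only through pointwise inequalities. Theorem \ref{thmGap} therefore remains true, whenever the solutions exist, if $\varphi$ and $A$ depend measurably on $x$ with uniform $p_\pm,\alpha,L$. This covers variable exponents and double phase operators without any continuity in $x$.
\end{remark}

\section{The localized upper bound}\label{secUpper}

Fix a mesh $\TT$. We treat two situations together:
\begin{itemize}
\item $u':=u_{\TT'}$ for a mesh $\TT'\ge\TT$, and $\RR_0:=\TT\setminus\TT'$;
\item $u':=u$, and $\RR_0:=\TT$.
\end{itemize}
Let $\RR_{i+1}$ be the set of elements of $\TT$ that meet an element of $\RR_i$. In the first situation,
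\begin{equation}\label{eqCard}
\#\RR_4\lesssim\#\RR_0\le\#\TT'-\#\TT.
\end{equation}
Put $w:=u'-u_\TT$ and $y:=Iu'=u_\TT+Iw$. Then $y=u'$ on every $T\notin\RR_1$. For $T\in\TT$, set
\[
P_T:=\nabla u_\TT|_T,\qquad m_T:=\mean{|\nabla w|}_{\omega_T},\qquad j_T:=\max_{T'\subset\omega_T}|P_{T'}-P_T|.
\]

In case (O), the function $y$ may violate the obstacle. The next lemma repairs this. Its second assertion is what allows us to subtract a negative constant from $f$ in the estimator.

\begin{lemma}\label{lemInterp}
There exists $v\in\KK(\TT)$ with the following properties.
\begin{enumerate}[(i)]
\item At every vertex $z$,
\[
|v(z)-y(z)|\lesssim\max\{h_T(m_T+j_T):z\in T\in\RR_1\},
\]
where $\max\emptyset=0$.
\item $c\int_T(v-u')\ge0$ for all $T\in\TT$ and $c\in\mathcal C_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (E), take $v=y$. We turn to case (O). Since $y-u'=Iw-w$, estimate \eqref{eqSZ1} provides a constant $C_1$ such that
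\[
|\mean{y-u'}_T|\le t_T:=C_1h_Tm_T.
\]
Call $T\in\RR_1$ \emph{low} if it has a vertex $z\in\Omega$ with $y(z)-\chi(z)<t_T$. Define $v\in X(\TT)$ at the vertices $z\in\Omega$ by
\[
v(z):=\begin{cases}
\chi(z)&\text{if $z$ lies in a low element},\\
y(z)-\max\{t_T:z\in T\in\RR_1\}&\text{otherwise}.
\end{cases}
\]
In the second case, either $z$ lies in no element of $\RR_1$, so that $v(z)=u'(z)\ge\chi(z)$, or $y(z)-\chi(z)\ge t_T$ for each $T\in\RR_1$ containing $z$. Hence $v\ge\chi$ at all vertices, and $v\in\KK(\TT)$.

For (ii), we must show that $\mean v_T\le\mean{u'}_T$ when $T\cap\partial\Omega=\emptyset$. There are three possibilities.
\begin{itemize}
\item If $T$ is low, then $v=\chi\le u'$ on $T$.
\item If $T\in\RR_1$ is not low, then $\chi(z)\le y(z)-t_T$ at each vertex of $T$. Both cases of the definition then give $v(z)\le y(z)-t_T$. Thus $\mean v_T\le\mean y_T-t_T\le\mean{u'}_T$.
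\item If $T\notin\RR_1$, then $y=u'\ge\chi$ on $T$. So $v\le y$ at the vertices of $T$, and $v\le u'$ on $T$.
\end{itemize}

For (i), it suffices to prove that $|y-\chi|\lesssim h_T(m_T+j_T)$ on a low element $T$. Let $z_0\in\Omega$ be a vertex of $T$ with $y(z_0)-\chi(z_0)<t_T$. Let $g$ be the affine function on $\R^d$ which equals $u_\TT-\chi+\mean w_{\omega_T}$ on $T$. On $\omega_T$, the function $u_\TT$ differs from the affine extension of $u_\TT|_T$ by at most $Ch_Tj_T$. Together with \eqref{eqSZ1}, this gives
\[
\mean{|u'-\chi-g|}_{\omega_T}\lesssim h_T(m_T+j_T),\qquad
\|y-\chi-g\|_{L^\infty(T)}\lesssim h_Tm_T.
\]
The second estimate shows that $g(z_0)\le Ch_Tm_T$. Since $u'\ge\chi$, the first shows that the negative part $g^-$ satisfies $\mean{g^-}_{\omega_T}\lesssim h_T(m_T+j_T)$.

As $z_0$ is an interior vertex, $\omega_T$ contains a ball $G$ centred at $z_0$ with radius comparable to $h_T$. Therefore
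\[
\mean{|g|}_G=g(z_0)+2\mean{g^-}_G\lesssim h_T(m_T+j_T).
\]
By equivalence of norms on affine functions, $|g|$ obeys the same bound on $T$. Hence so does $|y-\chi|$.
\end{proof}

\begin{prop}\label{propUpper}
In both situations, $e(u_\TT,u')\lesssim\eta(\TT,\RR_4)^2$.
\end{prop}

\begin{proof}
Take $v$ from Lemma \ref{lemInterp} and put $\xi:=v-u'$. Then $\xi=0$ on every $T\notin\RR_2$. Write
\[
\Phi_T:=\varphi_{|P_T|},\qquad \xi_T:=|\xi|/h_T+|\nabla\xi|\quad\text{on }T.
\]
We first estimate $\xi_T$. We have $\xi=(Iw-w)+(v-y)$. Apply \eqref{eqSZ2} to the first summand. For the second, use Lemma \ref{lemInterp}(i) and Jensen's inequality. This gives
\[
\int_T\Phi_T(\xi_T)\lesssim\int_{\widetilde\omega_T}\Phi_T(|\nabla w|)+|T|\max_{T'\subset\widetilde\omega_T}\Phi_T(|P_{T'}-P_T|).
\]
Now change the shift from $|P_T|$ to $|\nabla u_\TT|$ by \eqref{eqShift}, and use \eqref{eqEquiv} and \eqref{eqChain}. Summing over $\RR_2$, we obtain
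\begin{equation}\label{eqXi}
\sum_{T\in\RR_2}\int_T\Phi_T(\xi_T)\lesssim B(u_\TT,u')+\eta(\TT,\RR_4)^2.
\end{equation}

Let $c_T\in\mathcal C_T$ realize the minimum in $R(u_\TT,T)$. Since $v\in\KK(\TT)$, we have $\sigma_{u_\TT}(u_\TT-v)\le0$. By Lemma \ref{lemInterp}(ii), it follows that
\[
e(u_\TT,u')\le\sigma_{u_\TT}(\xi)\le\int_\Omega A(\nabla u_\TT)\cdot\nabla\xi-\sum_{T\in\TT}\int_T(f-c_T)\xi.
\]
Let $a_T$ be the largest modulus of a jump of $A(\nabla u_\TT)$ across an interior face of $T$. By \eqref{eqEquiv}, $|T|\Phi_T^*(a_T)\lesssim J(u_\TT,T)^2$. Integrate by parts on each element and use the trace inequality $\int_{\partial T}|\xi|\lesssim\int_T\xi_T$. With \eqref{eqYoung}, this yields
\begin{align*}
e(u_\TT,u')&\lesssim\sum_{T\in\RR_2}\int_T\bigl(a_T+h_T|f-c_T|\bigr)\xi_T\\
&\lesssim C_\delta\,\eta(\TT,\RR_2)^2+\delta\sum_{T\in\RR_2}\int_T\Phi_T(\xi_T).
\end{align*}
Insert \eqref{eqXi} and choose $\delta$ small. Since $B(u_\TT,u')\le e(u_\TT,u')$, the term containing $B$ is absorbed.
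\end{proof}

\section{The lower bound}\label{secLower}

We use bubble functions. In case (O), a test function is useful only if it has the right sign or is dominated by $v-\chi$. That a kink of $v$ forces $v$ away from an affine obstacle is familiar from the linear theory \cite{BC,BCH,CH}.

\begin{prop}\label{propLower}
For every mesh $\TT$ and every $v\in\KK(\TT)$,
\[
\sum_{T\in\TT}\bigl(J(v,T)^2+R(v,T)^2\bigr)\lesssim e(v,u)+\osc(\TT)^2.
\]
\end{prop}

\begin{proof}
Write $\sigma:=\sigma_u$. In case (E), $\sigma=0$. In case (O), $\sigma(\zeta)\ge0$ for $\zeta\ge0$, and
\begin{equation}\label{eqSigma}
\sigma(\zeta)\le\sigma(v-u)\qquad\text{if }0\le\zeta\le v-\chi,
\end{equation}
because $v-\zeta\in\KK$. All test functions below are Lipschitz and vanish on $\partial\Omega$.

Put $\Phi_T:=\varphi_{|\nabla v|_T|}$ and, for $c\in\R$,
\[
D(T,c):=\int_T\Bigl(|V(\nabla u)-V(\nabla v)|^2+\Phi_T^*(h_T|f-c|)\Bigr).
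\]
Let $c_T$ realize the minimum in $\osc(\TT)$. By \eqref{eqShift},
\begin{equation}\label{eqD}
\sum_TD(T,c_T)\lesssim B(v,u)+\osc(\TT)^2.
\end{equation}
In case (O), the same bound holds for $\sum_T\sum_{T'\subset\omega_T}D(T',c_T)$.

For any piecewise constant function $\bar f$ and any test function $\xi$, we have
\begin{equation}\label{eqIdentity}
\int_\Omega A(\nabla v)\cdot\nabla\xi=\sigma(\xi)+\int_\Omega\bar f\xi+\rho(\xi),
\end{equation}
where
\[
\rho(\xi):=\int_\Omega\bigl(A(\nabla v)-A(\nabla u)\bigr)\cdot\nabla\xi+(f-\bar f)\xi.
\]
Suppose that $|\xi|/h_T+|\nabla\xi|\lesssim t$ and $\bar f=c$ on $T$. By \eqref{eqYoung} and \eqref{eqEquiv}, the contribution of $T$ to $\rho(\xi)$ has modulus at most
\begin{equation}\label{eqRho}
\delta|T|\Phi_T(t)+C_\delta D(T,c).
\end{equation}

\emph{The data term.} Let $b_T$ be the product of the barycentric coordinates of $T$, extended by zero. The left side of \eqref{eqIdentity} vanishes on multiples of $b_T$. Let $c$ be any real number in case (E), and let $c\ge0$ in case (O). Choose $t$ with $\Phi_T'(t)=h_T|c|$, and take $\xi=\operatorname{sgn}(c)h_Ttb_T$ and $\bar f=c$. Then $\sigma(\xi)\ge0$, so $|T|h_T|c|t\lesssim|\rho(\xi)|$. Since $h_T|c|t\approx\Phi_T(t)\approx\Phi_T^*(h_T|c|)$, estimate \eqref{eqRho} gives
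\begin{equation}\label{eqElement}
|T|\Phi_T^*(h_T|c|)\lesssim D(T,c).
\end{equation}
In the definition of $R(v,T)$, use the constant $0$ in case (E), and the constant $\min(c_T,0)$ for interior elements in case (O). Then \eqref{eqElement} gives $R(v,T)^2\lesssim D(T,c_T)$. The boundary elements in case (O) are controlled by \eqref{eqShift} and the second sum in $\osc(\TT)$. By \eqref{eqD}, $\sum_TR(v,T)^2$ satisfies the required bound.

\emph{The jumps.} Let $F=T_1\cap T_2$ be an interior face, with unit normal $n$ pointing out of $T_1$. Put $h:=h_{T_1}$ and $P_i:=\nabla v|_{T_i}$. By continuity of $v$, we have $P_1-P_2=\beta n$ for some $\beta\in\R$. Put
\[
Y_F:=|T_1|\,|V(P_1)-V(P_2)|^2.
\]
Then $Y_F\approx|T_i|\Phi_{T_i}(|\beta|)$ for $i=1,2$. In case (E), let $\bar f=c_{T_i}$ on $T_i$. In case (O), let $\bar f=c:=c_{T_1}$ on both elements. Set $D_F:=\sum_iD(T_i,\bar f|_{T_i})$.

Let $b_F$ equal, on each $T_i$, the product of the barycentric coordinates of the vertices of $F$, and let it vanish elsewhere. Take $\xi=h\beta b_F$. The left side of \eqref{eqIdentity} is then
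\[
h\,(A(P_1)-A(P_2))\cdot(P_1-P_2)\int_Fb_F\approx Y_F.
\]
On the right side, $|\rho(\xi)|\le\delta Y_F+C_\delta D_F$ by \eqref{eqRho}. In case (E), and in case (O) with $c\ge0$, the term $\int\bar f\xi$ obeys the same bound, by \eqref{eqYoung} and \eqref{eqElement}. Thus $Y_F\lesssim D_F$ in case (E). In case (O), we bound the remaining terms according to the sign of $\beta$.

Suppose that $\beta>0$. If $c<0$, then $\int\bar f\xi\le0$. It remains to consider $\sigma(\xi)$. Let $x_F$ be the barycentre of $F$. There is $r\approx h$ with $x_F-rn\in T_1$ and $x_F+rn\in T_2$. Then
\[
0\le(v-\chi)(x_F-rn)+(v-\chi)(x_F+rn)=2(v-\chi)(x_F)-r\beta.
\]
Hence $v-\chi\gtrsim h\beta$ at some vertex of $F$. Since $v-\chi$ is nonnegative and affine on each $T_i$, it follows that $0\le\xi\lesssim v-\chi$.

Suppose that $\beta<0$. Then $\sigma(\xi)\le0$, and it remains to consider $\int\bar f\xi$ when $c<0$. For one index $i$ we have $|P_i-\nabla\chi|\ge|\beta|/2$. So $v-\chi\gtrsim h|\beta|$ at some vertex of $T_i$, and $\xi':=h|\beta|b_{T_i}$ satisfies $0\le\xi'\lesssim v-\chi$. Applying \eqref{eqIdentity} to $\xi'$, we get
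\[
\int_\Omega\bar f\xi\lesssim|c|\int_\Omega\xi'=\sigma(\xi')+\rho(\xi')\le\sigma(\xi')+\delta Y_F+C_\delta D_F.
\]

Choosing $\delta$ small, we conclude in case (O) that
\[
Y_F\lesssim D_F+\sigma(\zeta_F),
\]
where $\zeta_F\in\{\xi,\xi',0\}$ is supported in $T_1\cup T_2$ and $0\le\zeta_F\lesssim v-\chi$. These supports have bounded overlap. Hence \eqref{eqSigma} gives $\sum_F\sigma(\zeta_F)\lesssim\sigma(v-u)$. Since $\sum_TJ(v,T)^2\approx\sum_FY_F$, the proposition follows from \eqref{eqD} and the sentence after it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmApost}]
The first inequality is Proposition \ref{propUpper} with $u'=u$. For the second, apply Proposition \ref{propLower} to $v=u_\TT$, and then Lemma \ref{lemCea}(i).
\end{proof}

\section{Linear convergence and optimal rates}\label{secAFEM}

The shift in the data term of $\eta$ changes from one mesh to the next. Following \cite{BDK,CFPP}, we freeze it at the exact solution, for the purposes of the proof only. Define
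\[
\mu(\TT,\MM)^2:=\sum_{T\in\MM}\bigl(J(u_\TT,T)^2+R(u,T)^2\bigr),\qquad \mu(\TT):=\mu(\TT,\TT).
\]

\begin{lemma}\label{lemReduction}
The following assertions hold.
\begin{enumerate}[(i)]
\item $\mu(\TT)\approx\eta(\TT)$.
\item $\eta(\TT')\lesssim\eta(\TT)$ whenever $\TT'\ge\TT$.
\item There exist $q_0<1$ and $C>0$, depending also on $\theta$, such that
\[
\mu(\TT_{\ell+1})^2\le q_0\,\mu(\TT_\ell)^2+CB(u_{\TT_\ell},u_{\TT_{\ell+1}}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqShift} and Theorem \ref{thmApost}, we have $\mu(\TT)\lesssim\eta(\TT)$ and, for every $\MM\subset\TT$ and $\delta>0$,
\begin{equation}\label{eqTransfer}
\eta(\TT,\MM)^2\le C_\delta\,\mu(\TT,\MM)^2+\delta\,\eta(\TT)^2.
\end{equation}
Taking $\MM=\TT$ and $\delta=1/2$ proves (i).

Let $\TT'\ge\TT$. The function $V(\nabla u_{\TT'})-V(\nabla u_\TT)$ is piecewise constant on $\TT'$. The triangle inequality and scaling therefore give
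\begin{equation}\label{eqJump}
\sum_{T'\in\TT'}\bigl|J(u_{\TT'},T')-J(u_\TT,T')\bigr|^2\lesssim B(u_\TT,u_{\TT'}).
\end{equation}
Suppose that $T\in\TT$ is refined in $\TT'$. Its subelements satisfy $h_{T'}\le2^{-1/d}h_T$ and $\mathcal C_{T'}\supset\mathcal C_T$. Moreover, $V(\nabla u_\TT)$ has no jumps inside $T$, and $\varphi_a^*(\lambda t)\le\lambda\varphi_a^*(t)$ for $\lambda\le1$. Hence
\[
\sum_{T'\subset T}\bigl(J(u_\TT,T')^2+R(u,T')^2\bigr)\le2^{-1/d}\bigl(J(u_\TT,T)^2+R(u,T)^2\bigr).
\]
Combining this with \eqref{eqJump}, we obtain for every $\delta>0$
\begin{equation}\label{eqReduce}
\mu(\TT')^2\le(1+\delta)\Bigl(\mu(\TT)^2-(1-2^{-1/d})\,\mu(\TT,\TT\setminus\TT')^2\Bigr)+C_\delta B(u_\TT,u_{\TT'}).
\end{equation}
Assertion (ii) follows from \eqref{eqReduce}, (i) and Proposition \ref{propUpper}.

Finally, \eqref{eqMark}, \eqref{eqTransfer} with $\delta=\theta/2$, and (i) show that $\mu(\TT_\ell,\MM_\ell)^2\ge\theta'\mu(\TT_\ell)^2$ for some $\theta'>0$ independent of $\ell$. So (iii) follows from \eqref{eqReduce} with $\delta$ small.
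\end{proof}

With these estimates and Theorem \ref{thmGap}, we can conclude along the lines of \cite{F} for (i) and \cite{St07,CKNS,CFPP} for (ii).

\begin{proof}[Proof of Theorem \ref{thmAFEM}]
In this proof, constants may depend on $\theta$ and $s$, except for $C_2$ below. Write $\mu_k:=\mu(\TT_k)$ and $u_k:=u_{\TT_k}$.

We begin with (i). The sets $\KK(\TT_k)$ are nested. By Theorem \ref{thmGap} and Proposition \ref{propUpper},
\[
\sum_{k=\ell}^{\ell+N-1}B(u_k,u_{k+1})\lesssim N^{1-\varepsilon}e(u_\ell,u_{\ell+N})\lesssim N^{1-\varepsilon}\eta_\ell^2.
\]
Summing Lemma \ref{lemReduction}(iii) over the same indices gives
\[
(1-q_0)\sum_{k=\ell}^{\ell+N}\mu_k^2\le\mu_\ell^2+CN^{1-\varepsilon}\eta_\ell^2.
\]
By Lemma \ref{lemReduction}(i) and (ii), each term of this sum is at least a constant times $\eta_{\ell+N}^2$. Hence $\eta_{\ell+N}^2\lesssim N^{-\varepsilon}\eta_\ell^2$. We may thus fix $N$, independently of $\ell$, such that $\eta_{\ell+N}\le\eta_\ell/2$. Iterating, and using Lemma \ref{lemReduction}(ii) for the last fewer than $N$ steps, proves (i) with $q=2^{-1/N}$.

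We turn to (ii). Let $\TT'\ge\TT$, and let $\RR_4\supset\TT\setminus\TT'$ be as in Section \ref{secUpper}. On the common elements, \eqref{eqJump} and \eqref{eqShift} give
\[
\eta(\TT,\TT\cap\TT')^2\lesssim\eta(\TT')^2+B(u_\TT,u_{\TT'}).
\]
By Proposition \ref{propUpper}, there is $C_2\ge1$ such that
\[
\eta(\TT)^2\le C_2\bigl(\eta(\TT')^2+\eta(\TT,\RR_4)^2\bigr).
\]
Put $\theta_*:=1/(2C_2)$. Then
\begin{equation}\label{eqDorfler}
\eta(\TT')^2\le\theta_*\eta(\TT)^2\quad\Longrightarrow\quad\eta(\TT,\RR_4)^2\ge\theta_*\eta(\TT)^2.
\end{equation}

Let $\theta\le\theta_*$. Denote by $a_s$ the supremum on the right side of (ii), which we may assume finite. Let $C_3$ be the constant in Lemma \ref{lemReduction}(ii), so that $\eta_k\le C_3\eta_0\le C_3a_s$ for every $k$. Suppose that $\eta_k>0$, and let $n\ge0$ be the least integer with
\[
C_3a_s(n+1)^{-s}\le\theta_*^{1/2}\eta_k.
\]
Then $n\ge1$, and minimality gives $n\lesssim(a_s/\eta_k)^{1/s}$. Choose a mesh $\TT^*$ with $\#\TT^*-\#\TT_0\le n$ and $\eta(\TT^*)\le a_s(n+1)^{-s}$. The mesh $\TT':=\TT_k\oplus\TT^*$ satisfies $\eta(\TT')^2\le\theta_*\eta_k^2$. By \eqref{eqDorfler}, the corresponding set $\RR_4$ satisfies \eqref{eqMark}. The minimality of $\MM_k$, \eqref{eqCard} and \eqref{eqMesh} now yield
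\[
\#\MM_k\le\#\RR_4\lesssim\#\TT'-\#\TT_k\le n\lesssim(a_s/\eta_k)^{1/s}.
\]

If $\eta_\ell=0$, there is nothing to prove. Otherwise $\eta_k>0$ for all $k\le\ell$, and \eqref{eqMesh} and (i) give
\[
\#\TT_\ell-\#\TT_0\lesssim a_s^{1/s}\sum_{k<\ell}\eta_k^{-1/s}\lesssim(a_s/\eta_\ell)^{1/s}\sum_{k<\ell}q^{(\ell-k)/s}\lesssim(a_s/\eta_\ell)^{1/s}.
\]
Since also $1\lesssim(a_s/\eta_\ell)^{1/s}$, this proves (ii).
\end{proof}

\begin{remark}
Theorem \ref{thmAFEM} counts elements and assumes that the discrete problems are solved exactly. We have not treated the cost of a nonlinear solver, higher polynomial degrees, or obstacles that are not affine.
\end{remark}

\appendix
\section{Proof of the modular Hilbert inequality}\label{appHilbert}

This is the Marcinkiewicz interpolation argument. We include it because the constant must be the same for all admissible $\Phi$.

\begin{proof}[Proof of Proposition \ref{propHilbert}]
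Extend $y=(y_m)$ by zero to $\mathbb Z$, and put $(\mathsf Hy)_k:=\sum_{m\ne k}y_m/(k-m)$. By the theorem of M.~Riesz \cite{R}, $\mathsf H$ is bounded on $\ell^r(\mathbb Z;\R^d)$ for $1<r<\infty$. Take $r:=(1+p_-)/2$ and $s:=p_++1$.

For $\lambda>0$, split $y$ into its entries of modulus greater than $\lambda$ and the remaining ones. Chebyshev's inequality in $\ell^r$ and in $\ell^s$ gives
\[
\#\{k:|(\mathsf Hy)_k|>\lambda\}\lesssim\sum_{|y_m|>\lambda}\Bigl(\frac{|y_m|}\lambda\Bigr)^r+\sum_{|y_m|\le\lambda}\Bigl(\frac{|y_m|}\lambda\Bigr)^s.
\]
Admissibility implies that $\Phi'(\lambda)\le(\lambda/t)^{p_--1}\Phi'(t)$ for $\lambda\le t$, and that $\Phi'(\lambda)\le(\lambda/t)^{p_+-1}\Phi'(t)$ for $\lambda\ge t$. Hence
\[
\int_0^t\Phi'(\lambda)\Bigl(\frac t\lambda\Bigr)^rd\lambda+\int_t^\infty\Phi'(\lambda)\Bigl(\frac t\lambda\Bigr)^sd\lambda\lesssim t\Phi'(t)\lesssim\Phi(t).
\]
Multiplying the distributional estimate by $\Phi'(\lambda)$ and integrating, we obtain
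\[
\sum_k\Phi(|(\mathsf Hy)_k|)\lesssim\sum_m\Phi(|y_m|).
\]
The proposition follows from $|x_k\cdot(\mathsf Hy)_k|\le\Phi^*(|x_k|)+\Phi(|(\mathsf Hy)_k|)$.
\end{proof}

\end{document}
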